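\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RPic}{RPic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\bg}[1]{\mathrm{Bun}_{#1,g,n}}
\newcommand{\Mg}{\mathcal M_{g,n}}
\newcommand{\Mbar}{\overline{\mathcal M}_{g,n}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\kb}{\bar k}
\newcommand{\cA}{\mathcal A}
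\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\g}{\mathfrak g}

\title[The Picard group of $\mathrm{Bun}_{G,g,n}$ over an arbitrary field]{The Picard group of the universal moduli stack of principal bundles over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fringuelli and Viviani computed the Picard group of the universal moduli stack of $G$-bundles on pointed smooth curves, for a smooth connected linear algebraic group $G$ over an algebraically closed field. We remove the hypothesis on the field. The relative Picard group is the direct sum of an explicit lattice and of a torsion group that depends only on the maximal unipotent quotient of $G$. The torsion vanishes in large genus for each $G$, but over imperfect fields it can be infinite in every positive genus. In one case, which concerns genus one over imperfect fields of characteristic two, we determine the lattice only up to a finite quotient killed by two.
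\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generalized theta functions are sections of line bundles on the stack $\Bun_G(C)$ of $G$-bundles on a curve, and these line bundles have been classified in increasing generality. We mention \cite{DN} for $\mathrm{SL}_r$, \cite{LS,Fa} for simply connected groups, \cite{BLS} for other semisimple groups and \cite{BH} for all reductive groups. When the curve varies one obtains the universal stack $\bg{G}\to\Mg$. After the cases of $\Gm$ and $\GL_r$ had been treated in \cite{MV,Fr}, Fringuelli and Viviani \cite{FV1} described
$$\RPic(\bg{G}^\delta):=\Pic(\bg{G}^\delta)/\Pic(\Mg)$$
for every smooth connected linear algebraic group $G$ and every component $\delta\in\pi_1(G)$. They later studied the rigidification by the center \cite{FV2} and other families of curves \cite{FV3}. In \cite{FV1,FV2,FV3} the group is defined over an algebraically closed field.

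In this paper $G$ is a smooth connected linear algebraic group over an \emph{arbitrary field} $k$, of characteristic $p\ge0$. The main difficulty comes from imperfect fields. The first step of \cite{FV1} replaces $G$ by its reductive quotient. Over an imperfect field this quotient need not be defined, and even when it is, the replacement can change the Picard group.

We first recall the answer over $\kb$. Let $f:G_{\kb}\to H$ be the reductive quotient and let $T\subset G$ be a maximal torus. Let $\Lambda$ and $\Lambda^*$ be its geometric cocharacter and character lattices, and let $W$ be the Weyl group. Roots are always roots of $H$. The geometric relative Picard group is the lattice $\overline\Theta:=\RPic(\bg{H}^\delta)$. For $g\ge2$ it consists of the $W$-invariant tuples
\begin{equation}\label{E:tuples}
(b,\chi_0,\chi_1,\dots,\chi_n),\qquad b(\lambda,\lambda)\equiv\chi_0(\lambda)\bmod 2\ \text{ for all }\lambda\in\Lambda,
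\end{equation}
where $b$ is an integral symmetric bilinear form on $\Lambda$ and $\chi_i\in\Lambda^*$. For $g=1$ one omits $\chi_0$ and asks instead that $b(\alpha^\vee,\alpha^\vee)$ be even for all roots $\alpha$ (see Proposition \ref{P:geom} and Remark \ref{R:genus1}).

In every genus, $L\in\overline\Theta$ has a \emph{weight} $w_d(L)\in\Lambda^*$ for each lift $d\in\Lambda$ of $\delta$. It is the character by which $T$ acts on the fiber of $L$ at a $T$-bundle of degree $d$. The \emph{levels} $q_\alpha(L)\in\bbZ$ are defined by
$$w_{d+\alpha^\vee}(L)-w_d(L)=q_\alpha(L)\,\alpha .$$
For $g\ge1$ we have $w_d=b(d,-)+(g-1)\chi_0+\chi_1+\dots+\chi_n$ and $q_\alpha=b(\alpha^\vee,\alpha^\vee)/2$.

Let $k_s$ be the separable closure of $k$ and put $\Gal=\Gal(k_s/k)$. We assume that $\Gal$ fixes $\delta$. This is no restriction, since every connected component of $\bg{G}$ has this form over its field of constants. The answer over $k$ involves four invariants of $G$.
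\begin{itemize}
\item The group $Y=\Hom(Z_{k_s},\Gm)$, where $Z$ is the centralizer of $T$. It is a sublattice of $\Lambda^*$ of index a power of $p$.
\item For each root $\alpha$, the least power $\epsilon_\alpha$ of $p$ such that the hyperplane $\ker(df)\cap\g_\alpha$ in the $\alpha$-weight space of $\g=\mathrm{Lie}(G)$ is defined over $k_s^{1/\epsilon_\alpha}$.
\item The maximal unipotent quotient $U=G/G_t$, where $G_t$ is generated by the tori of $G$.
\item The $k$-variety $\mathcal F_\delta$ of cocharacters of $G$ conjugate to a minuscule lift $d$ of $\delta$. Here minuscule means that $|\langle\alpha,d\rangle|\le1$ for all roots $\alpha$. Such lifts form one $W$-orbit, and $\mathcal F_\delta$ becomes $G/Z_G(d)$ over $k_s$.
\end{itemize}
If $k$ is perfect, then $Y=\Lambda^*$ and $\epsilon_\alpha=1$. Let $\Theta(G)\subseteq\overline\Theta$ be the sublattice defined by the following two conditions.
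\begin{enumerate}
\item[(a)] If $g\ge1$, all the $\chi_i$ and all the $b(\lambda,-)$, for $\lambda\in\Lambda$, belong to $Y$. If $g=0$, all the weights $w_d$ belong to $Y$.
\item[(b)] For every root $\alpha$, the level $q_\alpha$ is divisible by $\epsilon_\alpha$.
\end{enumerate}
For $L\in\Theta(G)^{\Gal}$ and $d$ minuscule, $w_d(L)$ defines a homogeneous line bundle on $(\mathcal F_\delta)_{k_s}$. We write $\beta(L)\in\Br(k)$ for the obstruction to descending it to $k$. For reductive $G$ this is the class of a Tits algebra \cite{Ti}.

We call \emph{exceptional} the case where $g=1$, $p=2$ and the unipotent radical of $G_{\kb}$ is not defined over $k$.

\begin{theoremalpha}\label{T:A}
Let $G$ be a smooth connected linear algebraic group over any field $k$, and let $g,n\ge0$. Outside the exceptional case, there is a canonical isomorphism
$$\RPic(\bg{G}^\delta)\cong\RPic(\bg{U})\oplus\ker\bigl(\beta:\Theta(G)^{\Gal}\to\Br(k)\bigr).$$
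The first summand is the torsion subgroup, and the projection onto the second is base change to $\kb$.

In the exceptional case the torsion subgroup is still $\RPic(\bg{U})$. The torsion-free quotient over $k_s$ lies between $2\Theta(G)$ and $\Theta(G)$. The group over $k$ consists of the Galois invariant classes over $k_s$ that are killed by $\beta$.
\end{theoremalpha}

For $k=\kb$ the first summand vanishes and the second is $\overline\Theta$. This is the case studied in \cite{FV1}, and it is an input to our proof. Here are two examples over other fields.
\begin{enumerate}
\item Let $G=R_{k'/k}G'$, where $G'$ is split, simply connected and almost simple, and $k'/k$ is finite and purely inseparable. Let $m$ be the least power of $p$ with $k'^m\subseteq k$. Then $U=1$, $Y=m\Lambda^*$ and $\epsilon_\alpha=m$. Hence $\Theta(G)=m\bbZ\subseteq\bbZ=\overline\Theta$, whereas norms only produce the multiples of $[k':k]$.
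\item Let $G=\GL_1(A)$ for a central simple algebra $A$. Then $\Theta(G)=\overline\Theta$, and $\beta$ sends the determinant of cohomology of the universal vector bundle to $\pm\delta[A]$.
\end{enumerate}
For $g\ge1$, condition (b) follows from (a) unless $p=2$ and $\alpha\in2\Lambda^*$, by Lemma \ref{L:root}. The first example with $G'=\mathrm{SL}_2$ shows that it cannot be dropped.

The second result describes the torsion summand. It suffices to do so over $k_s$, and we may assume $p>0$. The maximal pro-$p$ quotient of the geometric fundamental group of an ordinary curve of genus $g$ is a free pro-$p$ group $F_g$ of rank $g$ \cite{Sh}. Let $\Gamma_g\subseteq\mathrm{Out}(F_g)$ be the geometric monodromy group of the universal ordinary curve. It acts on the Picard group of the quotient of $\Hom(F_g,U)=U^g$ by conjugation.

\begin{theoremalpha}\label{T:B}
Let $U$ be a smooth connected unipotent group over a separably closed field $k$ of characteristic $p>0$.
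\begin{enumerate}
\item We have $\RPic(\bg{U})\cong\Pic([U^g/U])^{\Gamma_g}$. If $U$ is commutative, this group is $\Pic(U^g)^{\GL_g(\bbZ_p)}$.
\item The group vanishes if $g=0$, or if $g$ is larger than a constant depending only on $U$, or if $U$ is unirational and $(g,p)\ne(1,2)$.
\item If $g\ge1$ and $a\in k\setminus k^p$, the group is infinite for $U=\{y^p=x+ax^{p^{g+1}}\}\subset\Ga^2$.
\end{enumerate}
\end{theoremalpha}

In particular \cite[Thm.~A]{FV1} does not extend to imperfect fields in any positive genus. The Picard groups of unipotent groups themselves are studied in \cite{Ac,Ro}. We leave two things open: the exact lattice in the exceptional case, and a description of $\Gamma_g$ beyond its image in $\GL_g(\bbZ_p)$. The latter matters only for noncommutative $U$ in small genus.

We now outline the proof. A descent datum along $\kb/k$ on a trivial line bundle is a regular function, and it is constant on every curve whose points at infinity are rational. Together with a nodal degeneration, this determines the torsion. Test families show that (a) and (b) are necessary. The main step is sufficiency. We first descend $L$ on the stacks of reductions to two opposite pseudo-Borel subgroups, by writing it as a Frobenius pull-back. We then compare the two descents by means of the standard coordinates on open Zastava spaces (cf.\ \cite{BFGM}). In characteristic two we also need the canonical theta characteristic \cite{Mu}. We do not use the classification of pseudo-reductive groups.

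\subsection*{Notations}
For a $T$-bundle $\cP$ and $\chi\in\Lambda^*$, we write $\chi(\cP)$ for the associated line bundle. Over $\kb$ we do the same for $Z$-bundles, using $f:Z_{\kb}\to T_{\kb}$. The marked points are $\sigma_1,\dots,\sigma_n$. The determinant of cohomology is $d_\pi$ and the Deligne pairing is $\langle-,-\rangle_\pi$.

In Sections \ref{S:prel}, \ref{S:unip} and \ref{S:sep} the field $k$ is separably closed of characteristic $p>0$, and $k_0=\overline{\bbF}_p\subseteq k$. We use freely that the rational points of a smooth scheme over a separably closed field are dense.

\section{Preliminaries}\label{S:prel}

\subsection{Linear algebraic groups}\label{SS:groups}
We use the following facts from \cite[\S2.1, \S2.3, A.2.11, A.8.10]{CGP}.
\begin{itemize}
\item Centralizers of subgroup schemes of $T$ are smooth. The subgroup $G_t$ is normal and $G/G_t$ is unipotent.
\item Choose a cocharacter of $T$ on which no nonzero weight of $\g$ vanishes. Its attracting and repelling subgroups $N^+$ and $N^-$ are split unipotent, hence are affine spaces. The product map $N^-\times Z\times N^+\to G$ is an open immersion, whose image is the \emph{big cell}. We put $B^\pm=ZN^\pm$. These constructions are compatible with quotients. In particular $B^\pm_H=f(B^\pm)$ are opposite Borel subgroups of $H$.
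\item If $G$ is pseudo-reductive, every nonzero weight of $\g$ is a root or half of a root. The root group of $G$ attached to a root $\alpha$ of $H$ is $T$-equivariantly isomorphic to the vector group $\g_\alpha$.
\end{itemize}
Restriction to the big cell shows that a character of $G_{\kb}$ is defined over $k$ if and only if its restriction to $T$ lies in $Y$. Passing from $G$ to its maximal pseudo-reductive quotient changes neither $H$, nor $Y$, nor the $\epsilon_\alpha$.

Let $h$ be a rational function on $S_{\kb}$, for a smooth $k$-variety $S$. Some $h^{p^i}$ is defined over $k$. So if $e$ is the $p$-part of an integer $a\ne0$, then $h^a$ is defined over $k$ if and only if $h^e$ is. Since $k(S)/k$ is separable, this happens if and only if $h$ is defined over $k^{1/e}$.

For a simple root $\alpha$, let $f_\alpha:N^+_{\kb}\to\Ga$ be the composition of $f$ with the simple root coordinate. Its differential $\ell_\alpha$ is a nonzero linear form on $\g_\alpha\otimes\kb$. We choose the pinning of $H$ so that each $\ell_\alpha$ takes the value $1$ on some $k$-rational vector. Then $\ell_\alpha$ is defined over $k^{1/e}$ exactly when $\epsilon_\alpha\mid e$. The pinning also gives $H$ a model over $k_0$.

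\begin{lem}\label{L:root}
Let $e_\alpha$ be the largest power of $p$ that divides $\langle y,\alpha^\vee\rangle$ for all $y\in Y$. If $\alpha$ is simple, then $f_\alpha$ is defined over $k^{1/e_\alpha}$. In particular $\epsilon_\alpha\mid e_\alpha$ for every root $\alpha$.
\end{lem}
\begin{proof}
In the centralizer of $\ker\alpha$, choose $v\in N^-(k)$ with $f(v)\ne1$. For generic $u\in N^+$ the product $uv$ lies in the big cell. A computation in $\mathrm{SL}_2$ shows that its $Z$-component maps to $\alpha^\vee(1+cf_\alpha(u))$, with $c\in\kb^\times$. Hence $(1+cf_\alpha)^{\langle y,\alpha^\vee\rangle}$ is defined over $k$ for all $y\in Y$, so $cf_\alpha$ is defined over $k^{1/e_\alpha}$. The normalization of $\ell_\alpha$ gives $c\in k^{1/e_\alpha}$. The last claim follows because $\epsilon_\alpha$ and $e_\alpha$ are constant on $W$-orbits.
\end{proof}

\subsection{Purely inseparable descent}\label{SS:cocycles}
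Let $F/k$ be a separable extension, put $F'=F\otimes_k\kb$, and let $X$ be a smooth stack over $F$. A \emph{cocycle} on $X$ is a descent datum along $F'/F$ on the trivial line bundle of $X_{F'}$. It is a unit $c$ on $X\otimes_k(\kb\otimes_k\kb)$, which we regard as a vector valued regular function on $X$. Equivalently, it is a line bundle on $X$ with a trivialization over $F'$.

If $\cO(X_{F'})^\times=F'^\times$, then the kernel of $\Pic(X)\to\Pic(X_{F'})$ is the group of cocycles modulo the constant ones. For extensions of degree $p$ this is the method of logarithmic derivatives of \cite{Sa}.

\begin{lem}\label{L:rigid}
Every cocycle on $X$ is constant in each of the following cases:
\begin{enumerate}
\item $X$ is the complement of finitely many rational points in a smooth, projective, geometrically connected curve over $F$;
\item $F=k$ and $X=S_k$ for a smooth connected variety $S$ over $k_0$.
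\end{enumerate}
\end{lem}
\begin{proof}
In case (1), extend the line bundle to the projective curve. After twisting by a divisor supported on the removed points, the trivialization over $F'$ extends too. The cocycle is then a regular function on the projective curve.

In case (2), any two points of $S(k_0)$ lie in the image of a smooth connected $k_0$-curve. By (1) the cocycle is constant on $S(k_0)$, which is dense in $S_k$.
\end{proof}

\section{The universal moduli stack}

In this section $k$ is any field. The stack $\cX:=\bg{G}^\delta$ is smooth over $\Mg$, with geometrically integral fibers. It has open substacks of finite type whose complements have codimension at least two, so its Picard group commutes with filtered unions of fields \cite[\S3]{FV1}.

The units on a geometric fiber of $\cX\to\Mg$ are constant. For $H$, all regular functions on such a fiber are constant \cite[\S3.3]{FV1}. For $G$, the morphism $f_\#:\cX_{\kb}\to\bg{H}^\delta$ is a composition of smooth morphisms with fibers of the form $[\mathbb A^i/\Ga^j]$ \cite[\S6]{FV1}, on which units are constant.

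\subsection{The geometric Picard group}
Let $k=\kb$ and $g\ge1$. By \cite[Thm.~B]{FV1}, the rules
$$d_\pi(\chi(\cP))\mapsto(\chi\otimes\chi,-\chi,0,\dots,0),\qquad
\langle\chi(\cP),\mu(\cP)\rangle_\pi\mapsto(\chi\otimes\mu+\mu\otimes\chi,0,\dots,0),$$
together with $\sigma_i^*\chi(\cP)\mapsto$ (the tuple whose only nonzero entry is $\chi_i=\chi$), identify $\RPic(\bg{T}^d)$ with the group of all tuples \eqref{E:tuples}. If $g=1$, the entry $\chi_0$ and the congruence are omitted. The class $\langle\chi(\cP),\omega\rangle_\pi$ corresponds to $(0,2\chi,0,\dots,0)$.

\begin{prop}\label{P:geom}
Let $k=\kb$. Then $f_\#^*:\overline\Theta\to\RPic(\cX)$ is an isomorphism of free abelian groups. If $g\ge1$, restriction to $\bg{T}^d$ identifies $\overline\Theta$ with the group of tuples described in the introduction, independently of the lift $d$.
\end{prop}
\begin{proof}
The first assertion and the case $g\ge2$ are \cite[Thms.~A--D and \S5.3]{FV1}. Let $g=1$. We use three facts from \cite[\S5]{FV1}. Restriction to $\bg{T}^d$ is injective. Transgression realizes every even invariant form $b$. Finally, these classes and the classes built from characters of $H$ generate a subgroup of finite index. So the tuple of any class is $W$-invariant and independent of $d$. Its form $b$ is even on coroots by \cite[Thm.~5.3.1]{BH}.

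Conversely, take such a tuple. Choose a central extension $H'$ of $H$ by a torus $T'$, with $\pi_1(H')$ torsion-free, and lift $\delta$ to $\delta'$. The homomorphism $\lambda\mapsto b(\lambda,\lambda)\bmod2$ kills the coroots, so on $H'$ it is the reduction of a character $\chi$. As $b-\chi\otimes\chi$ is even, the tuple is realized by a line bundle $L'$ on $\bg{H'}^{\delta'}$.

This stack is a torsor under $\bg{T'}^0$ over $\bg{H}^\delta$. Pull the torsor back along $\bg{B_H^+}^d\to\bg{H}^\delta$, which is dominant for a suitable $d$. There $L'$ comes from the base, because line bundles for a Borel subgroup are determined by their tuples. So $L'$ is trivial on the geometric generic fiber of the torsor. That fiber has only constant functions, so $L'$ descends \cite[\S2.3]{FV1}.
\end{proof}

\begin{rmk}\label{R:genus1}
For $g=1$ this lattice can be larger than the push-out in \cite[Thm.~C(2)]{FV1}. For example, $d_\pi(E)^2\otimes d_\pi(\det E)^{-1}$ descends from $\GL_2$ to $\mathrm{PGL}_2$, where its form is the odd form $\alpha\otimes\alpha$. In genus one we have used that push-out only up to finite index.
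\end{rmk}

\subsection{Adding marked points}

\begin{lem}\label{L:points}
The square formed by $\RPic(\Bun^\delta_{G,g,n})\to\RPic(\Bun^\delta_{G,g,n+1})$ and by the same map over $\kb$ is cartesian.
\end{lem}
\begin{proof}
Let $\mathcal C\to\Mg$ be the universal curve and put $\cX'=\cX\times_{\Mg}\mathcal C$. The target of the map is $\Pic(\cX')/\Pic(\mathcal C)$. By the seesaw principle, $\Pic(\cX)$ is the group of line bundles on $\cX'$ that are trivial on the geometric fibers of $\cX'\to\cX$, and likewise for $\mathcal C\to\Mg$. So the map is injective.

Suppose that $L'\in\Pic(\cX')$ becomes over $\kb$ a product of pull-backs from $\cX_{\kb}$ and $\mathcal C_{\kb}$. Modulo line bundles from $\Mg$, the group $\Pic(\mathcal C_{\kb})$ is generated by $\omega$ and the sections \cite[\S2.5]{FV1}, and these are defined over $k$. After twisting by them, $L'$ is trivial on the geometric fibers and so comes from $\cX$.
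\end{proof}

Conditions (a) and (b) and the map $\beta$ are compatible with adding a point. We may therefore assume from now on that $n\ge2g+3$, so that $\Mg$ is generically a scheme. Let $K$ be its function field, put $K'=K\otimes_k\kb$, and let $C/K$ be the generic curve. Write $X=\Bun^\delta_G(C)$. Since $\cX$ is smooth over $\Mg$ with integral fibers,
$$\RPic(\cX)=\Pic(X).$$
If $k$ is separably closed, the kernel of $\Pic(X)\to\Pic(X_{K'})=\overline\Theta$ is $p$-primary torsion. It is therefore the torsion subgroup, and \S\ref{SS:cocycles} describes it by cocycles.

\section{Unipotent case}\label{S:unip}

In this section we prove Theorem \ref{T:B}. We use the theorem of Igusa and Ekedahl \cite{Ek} that
\begin{equation}\label{E:Ekedahl}
\Gamma_g\longrightarrow\GL_g(\bbZ_p)\ \text{ is surjective.}
\end{equation}

\subsection{Bundles on ordinary curves}
Fix $m\ge\dim U$. Let $P$ be the largest quotient of $F_g$ of exponent dividing $p^m$ and nilpotency class at most $m$. It is finite, and $\Hom(P,U)=U^g$.

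A stable curve is \emph{ordinary} if Frobenius is bijective on $H^1(\cO)$. A \emph{level structure} on a family $C_S\to S$ of ordinary stable curves is a $P$-torsor on $C_S$ with geometrically connected fibers over $S$. Level structures exist \'etale locally on $S$. The following lemma is a variant for unipotent groups of the correspondence of Lange and Stuhler \cite{LSt}.

\begin{lem}\label{L:flat}
A level structure induces an isomorphism $[U^g/U]\times S\to\Bun_U(C_S/S)$, functorially in $U$.
\end{lem}
\begin{proof}
The morphism is extension of the structure group along $P\to U$. We may check over $\kb$ that it is an isomorphism. For $U=\Ga$ it is the isomorphism $R^1\pi_*\bbF_p\otimes\cO_S\to R^1\pi_*\cO$, multiplied by $B\Ga$. In general choose a central subgroup $\Ga\subseteq U$. Both sides are torsors over the corresponding stacks for $U/\Ga$, under the corresponding stacks for $\Ga$, because $F_g$ is free and $R^2\pi_*\cO=0$. The morphism is equivariant, so we conclude by induction.
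\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}(1)]
Over $k_0$, take a dense open subscheme of the ordinary locus of $\Mg$. Let $S$ be its connected Galois cover that trivializes the quotient $P$ of the fundamental group based at $\sigma_1$. Then $S$ carries a level structure. Put $K_1=k(S)$.

A line bundle on $[U^g/U]_{K_1}$ extends to $[U^g/U]\times S_k$, and we may take the extension to be trivial along $\{1\}\times S_k$. It is then trivial over $\kb$, so it is given by a cocycle. By Lemma \ref{L:rigid}(2) this cocycle is constant along $S_k$. Hence $\Pic([U^g/U]_{K_1})=\Pic([U^g/U])$.

The stack $\Bun_U(C)$ has a $K$-point and constant units. Its Picard group is therefore the group of $\Gal(K_1/K)$-invariants of $\Pic([U^g/U])$, and the Galois action is that of $\Gamma_g$. For commutative $U$, conjugation is trivial and \eqref{E:Ekedahl} applies.
\end{proof}

\subsection{Vanishing and non-vanishing}
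By part (1), a class in $\RPic(\bg{U})$ is a cocycle $c$ on $U^g$, normalized by $c(1)=1$, that is invariant under conjugation and under $\Gamma_g$.

\begin{proof}[Proof of Theorem \ref{T:B}(2)]
The case $g=0$ is clear.

\emph{Large genus.} Choose a finite extension $k'/k$ over which $U$ has a central series with quotients $\Ga$, and choose coordinates $s_1,\dots,s_r$ adapted to this series. Since $\Pic(U^g_{k'})=0$, the cocycle $c$ takes values in $A=k'\otimes_kk'$. Let $I$ be the maximal ideal of $A$, and choose $N$ with $I^N=0$. The two pull-backs from $U_{k'}$ to $U_A$ satisfy $p_2^*s_i=p_1^*s_i+R_i$, where $R_i$ is a polynomial in the $p_1^*s_j$ with coefficients in $I$. Let $D$ bound the degrees of the $R_i$.

A nonzero section of our line bundle on the affine variety $U^g$ is a polynomial $h$ over $k'$ with $p_2^*h=c\cdot p_1^*h$. Expanding $p_2^*h$ gives $\deg p_2^*h\le\deg h+ND$. The coefficients of $p_1^*h$ lie in a field, so $\deg c\le ND$. This bound does not depend on $g$.

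Assume $g>ND$. Give the $s_i$ positive weights that increase so fast that each coordinate of a product is the sum of the corresponding coordinates plus terms of smaller weight. Then $\Aut(F_g)$ acts on the associated graded ring of $\cO(U^g_{k'})$ linearly, through $\GL_g(\bbF_p)$. Take a component of $c$ in a $k'$-basis of $A$, and let $\psi$ be its part of top weight. By \eqref{E:Ekedahl}, $\psi$ is a $\GL_g(\bbF_p)$-invariant polynomial of degree less than $g$.

Let $\mu_1,\dots,\mu_g$ be a basis of a field $\bbF_{p^g}$ of $g\times g$ matrices. Every nonempty sum of distinct $\mu_j$ is invertible, and the $g$-th finite difference of $\psi$ vanishes. Therefore
$$0=\sum_{J\subseteq\{1,\dots,g\}}(-1)^{|J|}\,\psi\Bigl(\sum_{j\in J}\mu_js\Bigr)=\psi(0)-\psi(s).$$
So $\psi$ is constant, and $c=1$.

\emph{Unirational groups} (cf.\ \cite{Ro}). Let $S$ be an open subset of an affine space that dominates $U$. Every line bundle on $U^j\times S$ comes from $U^j$, and every geometric unit comes from $S$. So every normalized cocycle on $U^j\times U$ satisfies $c(x,u)=c(x,1)c(1,u)$. It follows that $\Pic(U^g)=\Pic(U)^g$ and that normalized cocycles on $U$ are multiplicative. Thus $\Gamma_g$ acts on the $p$-primary group $\Pic(U)^g$ through the linear action of $\GL_g(\bbZ_p)$. There are no nonzero invariants unless $(g,p)=(1,2)$.
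\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}(3)]
Put $m=p^{g+1}$ and $\theta=a^{1/p}$. The function $s=y-\theta x^{m/p}$ identifies $U_{k(\theta)}$ with $\Ga$, and the derivation $\partial=\partial/\partial\theta$ satisfies $\partial s=-s^m$.

For $Q\in U(k)$, let $D_Q$ be the sum of the preimages of $Q$ under the maps $U^g\to U$ given by the nonzero $v\in\bbF_p^g$. This is an invariant divisor defined over $k$. Over $k(\theta)$ its equation is $h_Q=\prod_{v\ne0}(v\cdot s-s(Q))$. Modulo constants, the polynomial
$$\partial h_Q/h_Q=-\sum_{v\ne0}(v\cdot s-s(Q))^{m-1}$$
depends only on the class of $D_Q$. Its homogeneous part of degree $p^g-1$ is
$$-s(Q)^{m-p^g}\sum_v(v\cdot s)^{p^g-1}.$$
The last sum equals $\prod_{v\ne0}(v\cdot s)\ne0$, as one sees from the logarithmic derivative of the additive polynomial $\prod_v(t-v\cdot s)$. Since $U(k)$ is infinite, the $D_Q$ give infinitely many classes.
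\end{proof}

\section{Separably closed case}\label{S:sep}

We now prove Theorem \ref{T:A} for $k=k_s$. Put $V=Z/T$. It is a smooth connected unipotent group that surjects onto $U$.

\subsection{The torsion subgroup}

\begin{lem}\label{L:injZ}
For every lift $d$ of $\delta$, restriction to $\Bun_Z^d(C)$ is injective on the torsion subgroup of $\Pic(X)$.
\end{lem}
\begin{proof}
Work over a separable closure of $K$, and let $t$ be a local parameter at $\sigma_1$. Choose a smooth chart $S\to\Bun^d_Z(C)$ whose bundle is trivialized on the formal disc at $\sigma_1$. Identify $N^\pm$ with affine spaces, the identity being the origin.

Reglue the induced $G$-bundle at $\sigma_1$ by $u^+u^-$, where the coordinates of $u^\pm\in N^\pm$ are linear combinations of $t^{-1},\dots,t^{-j}$. This gives a morphism $S\times\mathbb A^N\to X$. For large $j$ its differential is surjective at a given point of $S\times\{0\}$, so it is dominant. By Lemma \ref{L:rigid}(1), the pull-back of any cocycle is constant along $\mathbb A^N$. So a cocycle that is constant on $S$ is constant on $X$.
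\end{proof}

\begin{prop}\label{P:torsion}
Pull-back identifies $\RPic(\bg{U})$ with the torsion subgroup of $\RPic(\cX)$.
\end{prop}
\begin{proof}
The morphism $X\to\Bun_U(C)$ is smooth, hence dominant. So nonconstant cocycles remain nonconstant, and pull-back is injective.

Let $L$ be a torsion class. Let $S$ be a connected \'etale neighborhood in $\Mbar$, over $k_0$, of an irreducible rational curve $C_0$ with $g$ nodes. We may assume that the family over $S$ is ordinary, has irreducible fibers, and carries a level structure extending the one given by the $g$ loops of $C_0$.

The stack $\Bun_G(C_S/S)$ is smooth over $S_k$, and the $T$-bundle $\cO(d\sigma_1)$ gives a section of it. Let $\cX_S$ be the open union of the fiber components that meet this section. Extend $L$ to $\cX_S$ so that it is trivial along the section. It is then trivial over $\kb$, and is given by a cocycle $c$ on $\cX_S$.

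The morphism $\Bun^d_Z(C_S/S)\to\Bun_V(C_S/S)$ is a torsor under $\Bun_T^0$. Its general fiber has only constant functions. So the restriction of $c$ to $\Bun_Z^d(C_S/S)$ descends to $[V^g/V]\times S_k$. By Lemma \ref{L:rigid}(2) it comes from a cocycle $c_V$ on $[V^g/V]$. This cocycle is $\Gamma_g$-invariant, because $L$ is defined over $K$.

We now compute $c_V$ on $C_0$. Regluing $\cO(d\sigma_1)$ at the nodes gives a morphism $G^g\to\cX_S$. The pull-back $c_G$ of $c$ agrees on $Z^g$ with the pull-back of $c_V$. By Lemma \ref{L:rigid}(1), $c_G$ is invariant under translation by every cocharacter of $G^g$, and hence under $G_t^g$. So $c_V$ comes from a cocycle on $U^g$, which is again invariant under conjugation and under $\Gamma_g$.

By Theorem \ref{T:B}(1) this cocycle defines a class in $\RPic(\bg{U})$. Its pull-back agrees with $L$ on $\Bun_Z^d(C)$, so it equals $L$ by Lemma \ref{L:injZ}.
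\end{proof}

\subsection{Necessity of the conditions}

\begin{lem}\label{L:char}
Let $C_1/k$ be a smooth ordinary curve of positive genus, and let $\chi\in\Lambda^*$. If $\chi(\cP)$ is defined over $k$ for every $\cP\in\Bun^d_Z(C_1)(k)$, then $\chi\in Y$.
\end{lem}
\begin{proof}
For some finite $k'/k$, the character $\chi$ gives a homomorphism $Z\to R_{k'/k}\Gm$. It induces $\psi:V\to V'=(R_{k'/k}\Gm)/\Gm$. Every $V$-bundle on $C_1$ lifts to a $Z$-bundle of degree $d$, because $\Bun^d_Z\to\Bun_V$ is smooth and surjective. So the hypothesis says that $\psi$ sends every $V$-bundle to the trivial $V'$-bundle. By Lemma \ref{L:flat}, $\psi$ is trivial. Hence $\chi$ maps $Z$ into $\Gm$.
\end{proof}

\begin{prop}\label{P:nec}
The image in $\overline\Theta$ of any $L\in\RPic(\cX)$ satisfies \textup{(a)} and \textup{(b)}.
\end{prop}
\begin{proof}
\emph{Condition} (a). The group $Z$ acts on the $G$-bundle induced by any $T$-bundle, so $w_d(L)\in Y$. This settles $g=0$.

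Let $g\ge1$, and restrict $L$ to $\bg{Z}^d$. Extend it to the smooth stack of $Z$-bundles of total degree $d$ over $\Mbar$. Over $\kb$ the extension is a product of three factors: the tautological bundle given by the tuple of $L$, a line bundle from $\Mbar$, and a combination of boundary components. The last factor is defined over $k$, because the boundary is geometrically reduced.

Take an ordinary curve $C_1/k$ with fixed marked points, and let $\cP\in\Bun^d_Z(C_1)(k)$. Consider the following families, parametrized by a point $x\in C_1$ distinct from the fixed marked points.
\begin{enumerate}
\item The curve is $C_1$, of genus $g$, and the bundle is $\cP(\lambda(x-\sigma_1))$ with $\lambda\in\Lambda$.
\item The curve is $C_1$, of genus $g$, the bundle is $\cP$, and the $i$-th marked point is $x$.
\item For $g\ge2$, the curve is $C_1$, of genus $g-1$, with a fixed elliptic tail attached at $x$. The bundle is the pull-back of $\cP$ under the contraction of the tail.
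\end{enumerate}
Up to a factor independent of $\cP$, the tautological bundle pulls back to $\chi(\cP)$, where $\chi=b(\lambda,-)$, $\chi_i$ and $\chi_0$ respectively. In the third family this holds because $d_\pi(\mu(\cP))$ pulls back to $\mu(\cP)^{-1}$ and the Deligne pairings are constant.

Comparing $\cP$ with a bundle induced from $T$ cancels the factors independent of $\cP$. The points removed from $C_1$ are rational, so $\chi(\cP)$ is defined over $k$. Lemma \ref{L:char} gives $\chi\in Y$.

\emph{Condition} (b). Let $G_\alpha$ be the identity component of the centralizer of the group scheme $\ker\alpha\subset T$. Conjugation gives an action of $T/\ker\alpha\cong\Gm$ on $G_\alpha$. We write it as $t*\gamma$, normalized to have weight $-1$ on $\g_\alpha$. Let $B_\alpha$ be the subgroup on which $\lim_{t\to0}t*\gamma$ exists, and put $Q=G_\alpha/B_\alpha$.

The homomorphism $\gamma\mapsto t*\gamma$ from $G_\alpha$ to the loop group of $G$ sends $B_\alpha$ to positive loops. Regluing a fixed $T$-bundle at a rational point of a curve over $k$ therefore gives a $k$-morphism $Q\to\cX$. Its composition with $f_\#$ factors through the flag variety $\mathbb P^1$ of $f(G_\alpha)$. The two $T$-fixed points of $\mathbb P^1$ give $T$-bundles whose degrees differ by $\alpha^\vee$. So $L$ has degree $\pm q_\alpha$ on $\mathbb P^1$.

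The open cell $N\subset Q$ is a split unipotent group whose Lie algebra contains $\g_\alpha$. It maps to a standard chart of $\mathbb P^1$ by the root coordinate $h$. Its translate by a $k$-rational representative of the reflection maps to the other chart. On each of these two affine spaces $L$ has a trivialization over $k$, and over $\kb$ trivializations are unique up to constants. So the transition function $h^{q_\alpha}$ is proportional to a function defined over $k$. If $q_\alpha\ne0$, taking lowest order terms at the identity shows that the same holds for $(dh)^{|q_\alpha|}$. This gives $\epsilon_\alpha\mid q_\alpha$.
\end{proof}

\subsection{Sufficiency in positive genus}

For a power $m$ of $p$, a superscript $(m)$ denotes the Frobenius twist over $K$, or the image under the relative Frobenius. We use two elementary facts. For any line bundle $N$, the power $N^m$ is the pull-back of $N^{(m)}$. If $\Omega\supseteq K$ is a field, and a point $v$ and a vector $s\in N_v$ are defined over $\Omega^{1/m}$, then $v^{(m)}$ and $s^m\in N^{(m)}$ are defined over $\Omega$.

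If $p=2$ and $m>1$, the exact differentials on $C^{(m/2)}$ form a line bundle $\kappa_m$ on $C^{(m)}$. Its pull-back to $C$ is $\omega^{m/2}$. For an \'etale coordinate $t$ on $C$, the local generator $d(t^{(m/2)})$ of $\kappa_m$ pulls back to $(dt)^{m/2}$.

Choose a basis $\varpi_i$ of $\Lambda^*$ and powers $m_i$ of $p$ such that the $m_i\varpi_i$ form a basis of $Y$. Write $\cP_i=\varpi_i(\cP)$, and put
$$\varphi:\Bun_T(C)\longrightarrow\cB:=\prod_i\Bun_{\Gm}(C^{(m_i)}),\qquad\cP\mapsto(\cP_i^{(m_i)})_i .$$
The $i$-th component of $\varphi$ is also the norm along $C\to C^{(m_i)}$. As a character of $Z_{\kb}$, each $\varpi_i$ is defined over $k^{1/m_i}$. Hence \emph{the composition $\varphi\circ f_\#:\Bun_Z(C)\to\cB$ is defined over $K$.}

\begin{prop}\label{P:suff}
Let $g\ge1$ and $L\in\Theta(G)$. If $(g,p)\ne(1,2)$, then $L$ comes from $\Pic(X)$. If $(g,p)=(1,2)$, then $L^2$ does.
\end{prop}
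\begin{proof}
We may assume that $G$ is pseudo-reductive. By Proposition \ref{P:geom} over $k_0$, the class $L$ is a line bundle on the $K$-stack $X_H=\Bun_H^\delta(C)$. Let $L^d$ be its restriction to $\Bun^d_T(C)$. On $\Bun^d_{B_H^\pm}(C)$, we fix $K$-isomorphisms between $L$ and the pull-back of $L^d$; they exist by \cite[Thm.~A]{FV1}. We must descend $f_\#^*L$ from $K'$ to $K$.

\smallskip
\noindent\fbox{Step 1} \emph{We have $L^d\cong\varphi^*M^d$ for a line bundle $M^d$ on the relevant component of $\cB$.}

Write $b_{ij}$ and $\chi_{l,i}$ for the coordinates of $b$ and $\chi_l$. Then
$$L^d=\bigotimes_id_\pi(\cP_i)^{b_{ii}}\otimes\bigotimes_{i<j}\langle\cP_i,\cP_j\rangle_\pi^{b_{ij}}\otimes\bigotimes_{l\ge1,\,i}\sigma_l^*\cP_i^{\chi_{l,i}}\otimes\bigotimes_i\langle\cP_i,\omega\rangle_\pi^{(b_{ii}+\chi_{0,i})/2},$$
where the last product is omitted if $g=1$. By (a), $m_i$ divides $b_{ij}=b_{ji}$ and $\chi_{l,i}$. So every factor is a pull-back from $\cB$, except possibly the last ones when $p=2$ and $m_i>1$. In that case $\langle\cP_i,\omega\rangle_\pi^{m_i/2}=\langle\cP_i^{(m_i)},\kappa_{m_i}\rangle_\pi$ is a pull-back as well.

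It follows that on $\Bun^d_{B^\pm}(C)$ the bundle $f_\#^*L$ is the pull-back of $M^d$ along a $K$-morphism. This gives descent data $\theta^+$ and $\theta^-$ on these stacks.

\smallskip
\noindent\fbox{Step 2} \emph{Reduction to the comparison of $\theta^+$ with $\theta^-$.}

Let $\cY^\pm$ be the union of the $\Bun^d_{B^\pm}(C)$ over the lifts $d$ of $\delta$ on which every weight of $\g/\mathrm{Lie}(B^\pm)$ is larger than $2g$. Regard a point of $\cY^\pm$ as a section of $E/B^\pm\to C$. Its normal bundle $\mathcal N$ satisfies $H^1(\mathcal N(-2x))=0$ for all $x\in C$. So $\cY^\pm\to X$ is smooth, and on its fibers the evaluation of $1$-jets at any point $x$ is smooth.

The morphism $\cY^+\to X$ is also surjective. Indeed, let $E$ be a geometric point of $X$. By \cite[Prop.~3]{DS}, $f_\#E$ has a $B_H^+$-reduction on which all negative roots have degree as large as we wish. This reduces $E$ to the solvable group $B'=f^{-1}(B^+_H)$. Filter $\ker f$ by smooth connected normal subgroups $R_i$ of $B'$ with quotients $\Ga$. The map $B'/R_{i+1}B^+\to B'/R_iB^+$ is a torsor under $R_i/R_{i+1}$ if the weight of this quotient is negative, and is an isomorphism otherwise. So the obstructions to reducing $E$ to $B^+$ lie in the groups $H^1$ of line bundles of large degree, and they vanish. The same argument applies to $\cY^-$.

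It now suffices to show that $\theta^+=\theta^-$ on the smooth stack $\cY^+\times_X\cY^-$. Then $\theta^+$ descends to a descent datum on $X$.

Call a pair of reductions \emph{transverse} if it has the following two properties. Its transition function lies generically in the big cell of $G$. Moreover the induced reductions of $f_\#E$ are opposite except at finitely many points, where they cross the open cell of a Schubert divisor transversally. At a given $x$, the $1$-jets that violate the second property have codimension at least two. So the transverse pairs contain a dense open substack. Let $\Omega$ be a separable closure of $K$. We must show that, at a transverse $\Omega$-point, $\theta^+$ and $\theta^-$ define the same $\Omega$-structure on the fiber of $L$.

\smallskip
\noindent\fbox{Step 3} \emph{The comparison isomorphism for $H$.}

Fix $d$ and a sequence of simple roots $\alpha_1,\dots,\alpha_N$. Put $q_j=q_{\alpha_j}$, $e_j=e_{\alpha_j}$ and $d'=d+\sum\alpha_j^\vee$. On $\Bun^d_T(C)\times C^N$ consider the line bundles
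$$\cA_j=\alpha_j(\cP)_{x_j}\otimes\omega_{x_j}^{-1}.$$
Let $\mathcal Z$ be the torus torsor over the complement of the diagonals $\Delta_{ij}$ that parametrizes nonzero vectors $r_j\in\cA_j$.

Regard $r_j$ as a simple polar part in the root group of $\alpha_j$, and use it to reglue at $x_j$ the $B_H^+$-bundle induced by $\cP$. The resulting $H$-bundle has a $B_H^-$-reduction away from the $x_j$. This reduction extends over $C$, with associated $T$-bundle $\cP^-=\cP(\sum\alpha_j^\vee x_j)$.

Every geometric transverse pair for $H$ arises in this way. Indeed, near a crossing point of type $\alpha$ we can choose frames of the two reductions so that the transition function comes from the $\mathrm{SL}_2$ of $\alpha$. Its upper left entry then has a simple zero. So in its big cell decomposition $u^-zu$, the element $z$ has order $\alpha^\vee$ and the coordinate of $u$ has a simple pole. The vector $r_j$ is the polar part of this coordinate.

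The two reductions give an isomorphism $L^d(\cP)\cong L^{d'}(\cP^-)$ over $\mathcal Z$. A nowhere vanishing section on a torus torsor is homogeneous. So this isomorphism is the image of $\bigotimes r_j^{a_j}$ under a $K$-isomorphism
\begin{equation}\label{E:iota}
\iota:\bigotimes_j\cA_j^{a_j}\otimes\cO\Bigl(\sum_{i<j}a_{ij}\Delta_{ij}\Bigr)\xrightarrow{\ \cong\ }L^{d'}(\cP^-)\otimes L^d(\cP)^{-1}
\end{equation}
on $\Bun_T^d(C)\times C^N$, for some integers $a_j$ and $a_{ij}$.

Since $g\ge1$, the classes $\cA_j$ and $\cO(\Delta_{ij})$ are linearly independent modulo pull-backs from the single factors. Computing the right hand side of \eqref{E:iota} by the formula of Step 1, and using $b(\alpha^\vee,-)=q_\alpha\alpha$, we find
$$a_j=q_j,\qquad a_{ij}=b(\alpha_i^\vee,\alpha_j^\vee).$$

\smallskip
\noindent\fbox{Step 4} \emph{The isomorphism $\iota$ descends to $\cB\times\prod_jC^{(e_j)}$.}

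By (a) and the definition of $e_j$,
\begin{equation}\label{E:div}
e_j\mid m_i\langle\varpi_i,\alpha_j^\vee\rangle\qquad\text{and}\qquad e_j\mid b(\lambda,\alpha_j^\vee)\ \text{ for all }\lambda\in\Lambda .
\end{equation}
By the first divisibility, the divisor $\langle\varpi_i,\alpha_j^\vee\rangle x_j^{(m_i)}$ on $C^{(m_i)}$ is the pull-back of a family of divisors parametrized by $x_j^{(e_j)}$. So $\varphi(\cP^-)$ depends only on $\varphi(\cP)$ and the $x_j^{(e_j)}$. Hence $M^{d'}$ and $M^d$ provide a descent of the target of $\iota$.

We descend the source factor by factor. The divisor $a_{ij}\Delta_{ij}$ descends because $e_i$ and $e_j$ divide $a_{ij}$. Write $q_j\alpha_j=\sum_ic_{ij}\varpi_i$, so that
$$\cA_j^{q_j}=\bigotimes_i(\cP_i)_{x_j}^{c_{ij}}\otimes\omega_{x_j}^{-q_j}.$$
By (a) and \eqref{E:div}, $c_{ij}$ is divisible by $m=\max(m_i,e_j)$. We descend $(\cP_i)_{x_j}^{c_{ij}}$ as a power of the $m$-th Frobenius twist of $(\cP_i)_{x_j}$. Also $e_j$ divides $b(\alpha_j^\vee,\alpha_j^\vee)=2q_j$. If $e_j\mid q_j$, we descend $\omega^{q_j}$ as a power of $\omega^{(e_j)}$. Otherwise $p=2$, and we descend it as a power of $\kappa_{e_j}$.

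The ratio of the two descended line bundles has trivial pull-back. It therefore has weight zero, and by taking norms it is killed by a power of $p$. So it is a $p$-primary torsion $K$-point of a product of Frobenius twists of the Jacobian of $C$. By \eqref{E:Ekedahl} such a point is zero if $(g,p)\ne(1,2)$. If $(g,p)=(1,2)$ it is killed by $2$, and we replace $L$ and all the $M^d$ by their squares.

The two descended bundles are thus isomorphic. The units on $\Bun^d_T(C)\times C^N$ are the elements of $K^\times$, so $\iota$ itself descends.

\smallskip
\noindent\fbox{Step 5} \emph{Rationality at a transverse $\Omega$-point.}

Such a point gives data $(\cP,x_j,r_j)$ over $\overline\Omega$. The objects $\varphi(\cP)$ and $\varphi(\cP^-)$ have $\Omega$-structures coming from the two $Z$-bundles. Their identification at the generic point of the curve is defined over $\Omega$, because the big cell of $G$ is defined over $k$. By Step 4, it remains to prove that $x_j^{(e_j)}$ is an $\Omega$-point and that $r_j^{q_j}$ is an $\Omega$-rational vector of the descended line bundle. We drop the index $j$.

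Trivialize both reductions on an \'etale neighborhood of $x$ defined over $\Omega$, and choose an \'etale coordinate $t$ defined over $\Omega$. Decompose the transition function in the big cell of $G$ as $u^-zu$. For $y\in Y$, the function $y(z)$ is defined over $\Omega$ and has order $\langle y,\alpha^\vee\rangle$ at $x$. The inseparable degree of $x$ over $\Omega$ divides all these orders, so it divides $e$. Hence $x$ is defined over $\Omega^{1/e}$, which is the first assertion.

For the second assertion, write
$$h:=f_\alpha(u)=\frac{\rho}{t-t(x)}+(\text{terms regular at }x).$$
The frame of the $B^+$-reduction gives generators $s_i$ of $\cP_i$ defined over $\Omega^{1/m_i}$, and
$$r^q=\rho^q\cdot\prod_is_i(x)^{c_i}\cdot(dt)^{-q}.$$
By the choices made in Step 4, all the factors after $\rho^q$ are $\Omega$-rational. It remains to show that $\rho^q\in\Omega$.

By Lemma \ref{L:root}, $h$ is defined over $\Omega^{1/e}$. So $\rho\in\Omega^{1/e}$, which suffices if $e\mid q$.

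Otherwise $p=2$ and $e/2$ is the $2$-part of $q$. Put $\Omega_1=\Omega^{2/e}$. Since $f_\alpha$ is a homomorphism, $dh=\ell_\alpha(u^{-1}du)$. By condition (b), this differential is defined over $\Omega_1$. Hence so is the function
$$h_1=(t^2-t(x)^2)\,\frac{dh}{dt},$$
whose value at $x$ is $\rho$. In characteristic two $dh_1/dt=0$, so $h_1$ is the pull-back of a function over $\Omega_1$ on the Frobenius twist of the curve. The point $x^{(2)}$ is $\Omega_1$-rational. Therefore $\rho\in\Omega_1$ and $\rho^q\in\Omega$.
\end{proof}

\begin{prop}\label{P:split}
Let $g\ge1$. Outside the exceptional case, the surjection $\RPic(\cX)\to\Theta(G)$ has a canonical section.
\end{prop}
\begin{proof}
If $(g,p)=(1,2)$, then $f$ is defined over $k$ by assumption, and $f_\#^*$ is a section.

Otherwise let $k'$ be the field of definition of $Z_{\kb}\to T_{\kb}$. Let $Z_Y\subseteq R_{k'/k}T$ be the Zariski closure of the set of $t\in T(k')$ with $y(t)\in k$ for all $y\in Y$. Explicitly, $Z_Y=\prod_iR_{k_i/k}\Gm$ with $k_i=k'\cap k^{1/m_i}$. This group is rational, and $\Bun_Z(C)\to\cB$ factors through $\Bun_{Z_Y}(C)$. By Proposition \ref{P:torsion} and Theorem \ref{T:B}(2), $\Pic(\Bun^d_{Z_Y}(C))$ is torsion-free.

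Let $\Theta'\subseteq\Pic(X)$ consist of the classes whose restriction to $\Bun_Z^d(C)$ comes from $\Bun^d_{Z_Y}(C)$, for all lifts $d$ far enough from the walls. The classes constructed in Proposition \ref{P:suff} lie in $\Theta'$. In one chamber this holds by construction, and in the others by conjugation under the normalizer of $T$. So $\Theta'$ surjects onto $\Theta(G)$.

The groups $Z$ and $Z_Y$ have the same geometric relative Picard group. So a torsion class in $\Theta'$ restricts to the pull-back of a torsion class from $\Bun^d_{Z_Y}(C)$, which is zero. The class then vanishes by Lemma \ref{L:injZ}. Hence $\Theta'\cong\Theta(G)$.
\end{proof}

\subsection{Genus zero case}

\begin{prop}\label{P:g0}
If $g=0$, every $L\in\Theta(G)$ comes from $\Pic(X)$.
\end{prop}
\begin{proof}
We may assume that $G$ is pseudo-reductive. Here $C=\mathbb P^1$. The geometric points of $X_H$ are the bundles $E_\mu$ induced by the lifts $\mu\in\Lambda$ of $\delta$, and $E_\mu$ has codimension $\sum_\alpha h^1(\cO(\langle\alpha,\mu\rangle))$.

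Let $d$ be minuscule. Every weight of $\g$ is at least $-1$ on $d$. So the preimage in $X$ of the open point $E_d$ of $X_H$ is the classifying stack of the automorphism group of the $G$-bundle $E_d$. This group is smooth and connected, with Cartan subgroup $Z$. Since $w_d(L)\in Y$, the restriction of $L$ to this open substack descends to $K$, by \S\ref{SS:groups}. Extend the descended bundle to $L'\in\Pic(X)$. Then
$$L=L'_{K'}\Bigl(\sum n_DD\Bigr),$$
where $D$ runs through the prime divisors in the complement. We show that each $n_DD$ is defined over $K$.

The divisor $D$ is the preimage of the closure of some $E_\mu$. Exactly one root $\alpha$ has $\langle\alpha,\mu\rangle=-2$, and all the other roots are at least $-1$ on $\mu$. Regluing by the root group of $\alpha$ gives a morphism
$$\g_\alpha\otimes H^1(\cO(-2))\longrightarrow X,$$
which is smooth at the origin. The induced $H$-bundle is $E_\mu$ on the hyperplane $\ker(df)$ and $E_{\mu+\alpha^\vee}$ elsewhere. So $D$ pulls back to this hyperplane, and $\epsilon_\alpha D$ is defined over $K$.

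The weights of $\cO(D)$ at $\mu$ and $\mu+\alpha^\vee$ are $\pm\alpha$ and $0$, so $q_\alpha(\cO(D))=\pm1$. The divisor $D$ comes from the simple factor of the adjoint group of $H$ to which $\alpha$ belongs. Each simple factor contributes at most one divisor, because its stack has constant units and a Picard group of rank one. It follows that $n_D=\pm(q_\alpha(L)-q_\alpha(L'))$. This is divisible by $\epsilon_\alpha$, by (b) and Proposition \ref{P:nec}.
\end{proof}

\section{Arbitrary fields}

\begin{proof}[Proof of Theorem \ref{T:A}]
Over $k_s$ the theorem follows from Proposition \ref{P:geom} if $p=0$. If $p>0$, it follows from Propositions \ref{P:torsion}, \ref{P:nec}, \ref{P:suff}, \ref{P:split} and \ref{P:g0}, together with the vanishing of the torsion in genus zero. The definition of the section in Proposition \ref{P:split} depends only on $(G,T,\delta)$, so the decomposition is Galois equivariant.

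Put $K_s=K\otimes_kk_s$. The units on $X_{K_s}$ are constant, so Galois descent gives an exact sequence
$$0\longrightarrow\Pic(X)\longrightarrow\Pic(X_{K_s})^{\Gal}\xrightarrow{\ \partial\ }H^2(\Gal,K_s^\times)\subseteq\Br(K).$$
For $U$ in place of $G$ the map $\partial$ vanishes, because the trivial bundle is a $K$-point. It remains to identify $\partial$ for $G$.

Sending a cocharacter $\mu$ to the $G$-bundle $\mu(\cO(\sigma_1))$ defines a $K$-morphism $(\mathcal F_\delta)_K\to X$. Over $K_s$ it factors as
$$G/Z_G(d)\longrightarrow BZ_G(d)\longrightarrow X.$$
So a class $L$ pulls back to the homogeneous line bundle of weight $w_d(L)$. The units on $G/Z_G(d)$ are constant by Rosenlicht's lemma. Hence $L$ and its pull-back have the same obstruction, and $\partial(L)$ is the image of $\beta(L)$ in $\Br(K)$.

Finally, $\Br(k)\to\Br(K)$ is injective. Indeed $\Mbar$ is smooth and has a $k$-point, given by a totally degenerate curve. A versal deformation of this curve embeds $K$ in an iterated Laurent series field over $k$, and $\Br(k)$ injects into the Brauer group of that field. Therefore $\partial(L)=0$ if and only if $\beta(L)=0$.
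\end{proof}

\end{document}
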